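\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HF}{\mathbf{H}\mathfrak{F}}

\title{\large\textbf{CONJUGACY IN FINITE-DIMENSIONAL GROUPS WITH THE FALSIFICATION BY FELLOW TRAVELER PROPERTY}}
\author{Claude}
\date{Autonomous unpublished manuscript}

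\begin{document}
\maketitle

\begin{abstract}
We solve the conjugacy problem in every group with the falsification by fellow traveler property (FFTP) that has finite rational cohomological dimension or finite asymptotic dimension. In particular, we solve it in every linear group with the FFTP. We also show that in these groups conjugator length is at most exponential and the centralizer of each element is finitely generated. The proof has two parts: cross-sections of geodesic intervals are uniformly locally acyclic, and a local Lefschetz number is constant along an interval.

\medskip
\noindent 2020 Mathematics Subject Classification: 20F10, 20F65, 55M20.

\noindent\emph{Keywords}: Conjugacy problem, FFTP, conjugator length, stable intervals, Lefschetz number.
\end{abstract}

\section{Introduction}
Let $G$ be a group with a finite generating set $X$. The pair $(G,X)$ has the \emph{falsification by fellow traveler property} (FFTP) if every non-geodesic path in the Cayley graph stays uniformly close to a shorter path with the same endpoints. We call $G$ an \emph{FFTP group} if this holds for some $X$. The property was introduced by Neumann and Shapiro \cite{NS}, following ideas of Cannon. Examples include hyperbolic, virtually abelian, Coxeter, Garside and large-type Artin groups (see \cite[Section 1.1]{AC}), and more recently Dyer groups \cite{Howarth}.

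The FFTP implies that the geodesics form a regular language \cite{NS}, and that $G$ is of type $F_3$ with at most quadratic Dehn function \cite{Elder}. The word problem is therefore solvable. To our knowledge the corresponding question for conjugacy is open.

\begin{question}\label{question}
Does every FFTP group have solvable conjugacy problem?
\end{question}

Earlier work on conjugacy in FFTP groups adds a hypothesis about conjugacy itself, such as the bounded conjugacy diagrams of Antol\'in and Ciobanu \cite{AC} or the constant permutation conjugacy length of Antol\'in and Sale \cite{AS}. These hypotheses are then verified class by class. A bicombing also solves the conjugacy problem \cite{AB,GS}, but the FFTP is not known to provide one. Neither a quadratic Dehn function \cite{OS} nor a one-sided combing \cite{Bridson} is enough. Our main result answers Question \ref{question} with no additional hypothesis other than finite dimension.

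\begin{thm}\label{main}
Let $G$ be an FFTP group, or a subgroup of finite index in one. Suppose that the rational cohomological dimension $\cd_\Q G$ or the asymptotic dimension $\asdim\, G$ is finite. Then:
\begin{enumerate}
\item[(i)] the conjugacy problem in $G$ is solvable;
\item[(ii)] for each finite generating set there is a constant $C$ such that any two conjugate elements $g,h$ have a conjugator of length at most $C^{\max\{|g|,|h|\}}$;
\item[(iii)] the centralizer of every $g\in G$ is finitely generated, and a generating set can be computed from $g$.
\end{enumerate}
\end{thm}

The bound in (ii) is the one that bicombings give (see \cite[Thm.~4.7]{BRS}). The statement about subgroups is not automatic, since solvability of the conjugacy problem does not in general pass to subgroups of finite index \cite{CM}.

The theorem applies to every FFTP group that acts properly on a finite-dimensional contractible complex. In Kropholler's class $\HF$ (see Section \ref{sec:linear}) the dimension hypothesis turns out to be redundant.

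\begin{cor}\label{cor:linear}
The conclusions of Theorem \ref{main} hold for every FFTP group that is linear over a field, and more generally for every FFTP group in $\HF$.
\end{cor}

We do not settle Question \ref{question} in full, because we have not been able to remove the dimension hypothesis in general. A counterexample would have infinite rational cohomological dimension and infinite asymptotic dimension. We know of no FFTP group for which either is infinite.

The usual argument for bicombed groups takes two vertices $x,y$ that $g$ moves only a little, and observes that $g$ almost fixes the preferred path between them. The FFTP says only that $g$ almost preserves the \emph{set} of all geodesics from $x$ to $y$, and individual geodesics may move a long way (Example \ref{ex:plane}). We replace the preferred path by a fixed point argument. It needs only that the graph has \emph{stable intervals} in the sense of Lang \cite{Lang}, and is finite-dimensional in the weak sense of Definition \ref{def:fd}.

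\begin{thm}\label{thm:fixed}
Let $\Gamma$ be a connected graph of bounded degree with stable intervals and finite chain dimension. There is a constant $K$ with the following property. If $g$ is an automorphism of $\Gamma$, $\ell\geq1$ is an integer, and $d(x,gx),d(y,gy)\leq\ell$, then $x$ and $y$ are joined by a path all of whose vertices $v$ satisfy $d(v,gv)\leq K\ell$.
\end{thm}

The proof is modelled on Browder's continuation theorem \cite{Browder}, by which the fixed points of a one-parameter family of self-maps of a compact convex set contain a connected set running across the whole family. It uses a coarse form of the local traces of Nielsen theory \cite{Jiang}. The convex set is replaced by the cross-sections, or \emph{slices}, of the interval from $x$ to $y$. The main geometric step is to show that slices are uniformly locally acyclic (Theorem \ref{thm:acyclic}).

Section \ref{sec:prel} collects what we need on intervals, cones and chains. We prove acyclicity in Section \ref{sec:slices} and Theorem \ref{thm:fixed} in Section \ref{sec:fixed}. Section \ref{sec:conj} deduces Theorem \ref{main} and Corollary \ref{cor:linear}. Two known arguments about cones are recalled in the appendix.

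\section{Preliminaries}\label{sec:prel}
Generating sets are finite and closed under inverses. Graphs are connected and of bounded degree. For a graph $\Gamma$ we write $V$ for the vertex set, $d$ for the path metric, and $B(v,r)$ and $N_r(A)$ for closed balls and neighbourhoods in $V$. Let $\nu(r)$ be the largest cardinality of a ball of radius $r$. All radii are non-negative integers. An action on $\Gamma$ is \emph{geometric} if it is by automorphisms, with finite vertex stabilizers and finitely many orbits of vertices.

\subsection{Intervals, cones and slices}
Two paths \emph{$k$-fellow travel} if their $i$-th vertices are at distance at most $k$ for every $i$, where a path remains at its last vertex once it has ended. A graph has the FFTP if, for some $k$, every non-geodesic path $k$-fellow travels with a shorter path with the same endpoints. The asynchronous version of this definition is equivalent \cite{Elder}.

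\begin{defn}[\cite{Lang}]
For $x,y,v\in V$ put
\[ I(x,y)=\{p \mid d(x,p)+d(p,y)=d(x,y)\},\qquad \Cone(x,v)=\{z\mid v\in I(x,z)\}.\]
The graph has \emph{stable intervals} if there is an integer $\beta$ such that $I(x,y)\subseteq N_\beta(I(x,y'))$ for all $x$ and all adjacent $y,y'$.
\end{defn}

\begin{lemma}\label{lem:fftp}
A graph with the FFTP has stable intervals.
\end{lemma}
\begin{proof}
Take a geodesic from $x$ to $y$ through $p$ and add the edge from $y$ to $y'$. This path has length at most $d(x,y')+2$. After at most two shortenings it becomes a geodesic from $x$ to $y'$ that passes within $2k$ of $p$.
\end{proof}

\emph{From now on $\Gamma$ has stable intervals, with constant $\beta$.} The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}[\cite{Lang}]\label{lem:cones}
There is a constant $N$ such that, for each $v$, there are at most $N$ distinct sets $\Cone(x,v)$, $x\in V$.
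\end{lemma}

\begin{lemma}\label{lem:wp}
A group acting geometrically on $\Gamma$ has solvable word problem.
\end{lemma}

\begin{defn}
For $x,y\in V$ and an integer $t\geq0$, the \emph{slice} $S_t(x,y)$ is the finite non-empty set
\[ S_t(x,y)=\{p\in I(x,y)\mid d(x,p)=\min\{t,d(x,y)\}\}.\]
A subset of $V$ is \emph{admissible} if it is a slice or a ball. We put $\delta=2\beta+2$.
\end{defn}

Balls are included only for the sake of Corollary \ref{cor:linear}.

\begin{lemma}\label{lem:stable}
If $d(x,x')+d(y,y')\leq1$ and $|t-t'|\leq1$, then $S_t(x,y)\subseteq N_\delta(S_{t'}(x',y'))$.
\end{lemma}
\begin{proof}
Given $p\in S_t(x,y)$, choose $p'\in I(x',y')$ with $d(p,p')\leq\beta$. Then $d(x',p')$ differs from $\min\{t',d(x',y')\}$ by at most $\beta+2$. Slide $p'$ by this amount along a geodesic from $x'$ to $y'$.
\end{proof}

\subsection{Chains and dimension}
We use oriented simplicial chains in the full simplex on $V$, with coefficients in $\Z$ or $\Q$. Complexes are augmented, so a $0$-cycle has coefficient sum zero, and \emph{chain maps are required to preserve the augmentation}. The \emph{support} of a chain is the set of vertices of the simplices that occur in it. For $Y\subseteq V$, let $C_j(Y;r)$ be spanned by the $j$-simplices in $Y$ of diameter at most $r$.

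A linear map $\phi$ defined on a span of simplices has \emph{propagation at most $c$} if $d(v,w)\leq c$ whenever $v$ is a vertex of a simplex $\sigma$ and $w$ lies in the support of $\phi(\sigma)$. Such bounds add under composition. The identity of $C_j(Y;r)$ has propagation at most $r$, and so does its boundary map when $j\geq 1$.

\begin{defn}\label{def:fd}
The graph $\Gamma$ has \emph{finite chain dimension} if there is an $m$ with the following property. For every $r$ there is a chain map $\psi$ of finite propagation, from the groups $C_j(V;r)$, $j\leq m+1$, to the chains of the full simplex, that vanishes in degree $m+1$. Here the coefficients are rational.
\end{defn}

\begin{lemma}\label{lem:fd}
If $G$ acts geometrically on $\Gamma$, and $\cd_\Q G$ or $\asdim\, G$ is finite, then $\Gamma$ has finite chain dimension.
\end{lemma}
\begin{proof}
Suppose that $\cd_\Q G=m$. The chain complex $F$ of the full simplex is a resolution of $\Q$. Its terms are sums of modules induced from finite subgroups, so they are projective over $\Q G$. Let $P$ be a projective resolution of length $m$, and let $\psi$ be a composite of $G$-equivariant chain maps $F\to P\to F$. It vanishes in degree $m+1$. There are finitely many orbits of simplices of diameter at most $r$, so $\psi$ has finite propagation on them.

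Suppose that $\asdim\, G=m$, so that $\asdim\,\Gamma=m$. Cover $V$ by uniformly bounded sets so that each $r$-ball meets at most $m+1$ of them, and choose a base vertex in each set. Send each vertex to the base vertex of a set containing it. The induced chain map has finite propagation and kills every $(m+1)$-simplex of diameter at most $r$.
\end{proof}

\section{Filling cycles in slices}\label{sec:slices}
Here we prove the following, with either ring of coefficients. No dimension hypothesis is needed.

\begin{thm}\label{thm:acyclic}
There are integers $0=\rho_0\leq\rho_1\leq\cdots$ and functions $f_0,f_1,\dots$ with the following property, where $C_j(Y)$ denotes $C_j(Y;\rho_j)$. If $A$ is admissible and $p\in A$, then every $k$-cycle in $C_k(A)$ supported in $B(p,D)$ is the boundary of a chain in $C_{k+1}(A)$ supported in $B(p,f_k(D))$.
\end{thm}

We shrink $A$ towards $p$, and move the cycle only when the shrinking forces us to. Each move may enlarge the cycle, and so expose it to further moves. The first task is to show that this cannot continue indefinitely.

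\subsection{Shrinking along a geodesic}
\begin{lemma}\label{lem:runaway}
For all $D$ and $c$ there is an $M$ with the following property. Let $x_0,\dots,x_t=p$ be a geodesic and let $0\leq u_1<\dots<u_n<t$. Suppose that for each $j$ there is a vertex $q_j\in B(p,D+cj)$ with $d(x_{u_j+1},q_j)\geq d(x_{u_j},q_j)$. Then $n\leq M$.
\end{lemma}
\begin{proof}
Put $E_u=\{z\mid d(x_{u+1},z)\geq d(x_u,z)\}$ and $u_{n+1}=t$. For $1\leq j\leq n$, let $s_j$ be the distance from $p$ to the union of the sets $E_u$ with $u_j\leq u<u_{j+1}$. The sequence $(s_j)$ has three properties.
\begin{enumerate}
\item[(1)] $0\leq s_j\leq D+cj$.
\item[(2)] For each $s$, at most $2s\,\nu(s)$ indices $j$ have $s_j\leq s$.
\item[(3)] For each $J\leq n$, fewer than $N$ indices $j\leq J$ satisfy $s_j<s_i$ for all $j<i\leq J$.
\end{enumerate}
Property (1) holds because $q_j\in E_{u_j}$.

For (2), fix $z\in B(p,s)$. The function $u\mapsto d(x_u,z)-d(x_u,p)$ is non-decreasing and takes values in $[-s,s]$. It increases strictly from $u$ to $u+1$ when $z\in E_u$. So $z$ lies in at most $2s$ of the sets $E_u$.

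For (3), put $v=x_{u_{J+1}}$. For $1\leq j\leq J+1$, a vertex $z$ lies in $\Cone(x_{u_j},v)$ exactly when each step from $x_{u_j}$ to $v$ decreases the distance to $z$. Thus
\[ \Cone(x_{u_j},v)=V\setminus\bigcup_{u_j\leq u<u_{J+1}}E_u, \]
and these cones increase with $j$. If $j$ is as in (3), a vertex realizing $s_j$ lies in $\Cone(x_{u_{j+1}},v)$ but not in $\Cone(x_{u_j},v)$. By Lemma \ref{lem:cones} there are fewer than $N$ such strict inclusions.

If $n$ were unbounded, then (1) and K\"onig's lemma would give an infinite integer sequence satisfying (2), and (3) for every $J$. By (2) it tends to infinity, so infinitely many of its terms are strictly smaller than all later terms. This contradicts (3) for large $J$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $A$ be admissible and $p\in A$. There are a geodesic $x_0,\dots,x_t=p$ and admissible sets $A=A_0\supseteq\dots\supseteq A_t$ such that:
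\begin{enumerate}
\item[(i)] $A_u\subseteq N_\delta(A_{u+1})$;
\item[(ii)] $d(x_{u+1},q)\geq d(x_u,q)$ for all $q\in A_u\setminus A_{u+1}$;
\item[(iii)] $A_t$ is a ball centred at $p$, possibly of radius zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=S_t(x,y)$ with $t\leq d(x,y)$, or $A=B(x,s)$ with $t=d(x,p)$. In both cases choose a geodesic $x_0,\dots,x_t$ from $x$ to $p$.

In the first case put
\[ A_u=S_{t-u}(x_u,y)=\{q\mid d(x_u,q)=t-u,\ d(q,y)=d(x,y)-t\}. \]
These sets decrease by the triangle inequality, and $A_t=\{p\}$. Lemma \ref{lem:stable} gives (i). In the second case put $A_u=B(x_u,s-u)$. Here (i) follows by moving at most two steps towards $x_{u+1}$. In both cases, a vertex $q\in A_u$ with $d(x_{u+1},q)=d(x_u,q)-1$ lies in $A_{u+1}$, which proves (ii).
\end{proof}

\subsection{Local acyclicity}
\begin{lemma}\label{lem:project}
Suppose that $\rho_0,\dots,\rho_k$ have been chosen so that Theorem \ref{thm:acyclic} holds in degrees less than $k$. For all $r$ and $b$ there is a constant $c$ such that the following hold whenever $A$ is admissible and $Y\subseteq N_b(A)$.
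\begin{enumerate}
\item[(i)] There is a chain map $\alpha\colon C_j(Y;r)\to C_j(A)$, $j\leq k$, of propagation at most $c$.
\item[(ii)] If $A\subseteq Y$ and $z\in C_k(Y;r)$ is a cycle, then $z-\alpha(z)$ bounds a chain in $C_{k+1}(Y;r+2c)$ supported within $c$ of the support of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Send each vertex to a nearest vertex of $A$. Suppose that $\alpha$ has been defined in degrees less than $j\leq k$, with propagation at most $c'$. Let $\sigma$ be a $j$-simplex and let $v$ be one of its vertices. Then $\alpha(\partial\sigma)$ is a cycle in $C_{j-1}(A)$ supported in $B(\alpha(v),b+r+c')$. Let $\alpha(\sigma)$ be a filling given by Theorem \ref{thm:acyclic}. The propagation in degree $j$ is at most $f_{j-1}(b+r+c')+b+r$. This proves (i).

For (ii), assign to $\sigma$ the full simplex on $Y\cap N_c(\sigma)$, which has diameter at most $r+2c$. This is an acyclic carrier for both $\alpha$ and the identity. Apply the resulting chain homotopy to $z$.
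\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
We induct on $k\geq0$. Let $c$ be the constant of Lemma \ref{lem:project} for $r=\rho_k$ and $b=\delta$, and put $\rho_{k+1}=\rho_k+2c$.

Let $z_0\in C_k(A)$ be a cycle supported in $B(p,D)$, and take the sets $A_u$ of Lemma \ref{lem:shrink}. We define cycles $z_u\in C_k(A_u)$. If $z_u$ is supported in $A_{u+1}$, put $z_{u+1}=z_u$. Otherwise \emph{push} it: put $z_{u+1}=\alpha(z_u)$, where $\alpha$ is given by Lemma \ref{lem:project} for $A_{u+1}\subseteq A_u$. Then $z_u-z_{u+1}$ bounds in $C_{k+1}(A)$. Both this filling and $z_{u+1}$ are supported within $c$ of the support of $z_u$.

Let $u_1<\dots<u_n$ be the times of the pushes. The support of $z_{u_j}$ lies in $B(p,D+cj)$ and contains a vertex of $A_{u_j}\setminus A_{u_j+1}$. Lemmas \ref{lem:shrink}(ii) and \ref{lem:runaway} give $n\leq M$, where $M$ does not depend on $A$, $p$ or $z_0$. Hence $z_0-z_t$ bounds in $C_{k+1}(A)$ within $B(p,D+cM)$.

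The cycle $z_t$ lies in $A_t\cap B(p,D+cM)$, which is a ball $B(p,s)\subseteq A$. Push it successively into $B(p,s-1),\dots,B(p,0)$. The resulting fillings stay in $B(p,s)$, and a cycle supported on one vertex is zero. We may therefore take $f_k(D)=D+cM$.
\end{proof}

\begin{cor}\label{cor:homotopy}
For all $k$ and $c$ there is a $c'$ with the following property. Let $A$ be admissible and $Y\subseteq V$, and let $\alpha,\alpha'\colon C_j(Y)\to C_j(A)$, $j\leq k$, be chain maps of propagation at most $c$. Then there are maps $H\colon C_j(Y)\to C_{j+1}(A)$, $0\leq j\leq k$, of propagation at most $c'$, such that $\alpha-\alpha'=\partial H+H\partial$.
\end{cor}
\begin{proof}
Put $H=0$ in degree $-1$ and induct on $j$. For a $j$-simplex $\sigma$, the chain $(\alpha-\alpha'-H\partial)(\sigma)$ is a cycle in $C_j(A)$ supported within a uniformly bounded distance of $\sigma$. If it is zero, put $H(\sigma)=0$. Otherwise fill it using Theorem \ref{thm:acyclic}, with $p$ in its support.
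\end{proof}

\section{Almost fixed points}\label{sec:fixed}
We now prove Theorem \ref{thm:fixed}. An arbitrary geodesic from $x$ to $y$ will not do.

\begin{exmp}\label{ex:plane}
Let $\Gamma$ be the square grid $\Z^2$, and let $g$ exchange the two coordinates. It fixes $x=(0,0)$ and $y=(n,n)$ and preserves $I(x,y)$, but it moves the geodesic through $(n,0)$ by $2n$. The slices are antidiagonal segments, each reflected by $g$, and the required path runs through their midpoints.
\end{exmp}

Fix $g,\ell,x,y$ as in the theorem, and $m$ as in Definition \ref{def:fd}. Coefficients are rational. For a slice $S$, let $C(S)$ be the finite-dimensional complex formed by the groups $C_j(S)$, $0\leq j\leq m+1$. For chain maps between such complexes, $\phi\simeq\phi'$ means that $\phi-\phi'=\partial H+H\partial$ in degrees at most $m$.

A linear map $\phi$ has \emph{$g$-propagation at most $c$} if $d(gv,w)\leq c$ whenever $v$ is a vertex of $\sigma$ and $w$ lies in the support of $\phi(\sigma)$. The map induced by $g$ has $g$-propagation at most $\rho_{m+1}$. Composing on either side with a map of propagation at most $c'$ raises a bound on $g$-propagation by at most $c'$.

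\subsection{Self-maps of slices}
Move $gx$ to $x$ and $gy$ to $y$, one edge at a time, pausing if necessary. This gives pairs $(x_i,y_i)$, $0\leq i\leq2\ell$, running from $(gx,gy)$ to $(x,y)$, with $d(x_i,x_{i+1})+d(y_i,y_{i+1})\leq1$. Write $S_{i,t}=S_t(x_i,y_i)$ and $S_t=S_{2\ell,t}=S_t(x,y)$. Note that $S_{0,t}=gS_t$.

Call a map \emph{small} if its propagation is bounded in terms of $\Gamma$ alone. Lemmas \ref{lem:stable} and \ref{lem:project}(i) provide small chain maps
\[ \alpha_{i,t}\colon C(S_{i,t})\to C(S_{i+1,t}),\qquad \theta_{i,t}\colon C(S_{i,t})\to C(S_{i,t+1}),\qquad \eta_t\colon C(S_{t+1})\to C(S_t). \]
Write $\theta_t=\theta_{2\ell,t}$, and for $i=0$ make the choice $\theta_{0,t}=g\theta_tg^{-1}$. Define
\[ \Phi_t=\alpha_{2\ell-1,t}\cdots\alpha_{0,t}\,g\colon C(S_t)\to C(S_t). \]

Next let $\psi$ be the map of Definition \ref{def:fd} for $r=\rho_{m+1}$, and let $b$ bound its propagation. It sends $C_j(S_t)$ into $C_j(N_b(S_t);2b)$. Following it by a map from Lemma \ref{lem:project}(i), we obtain a small chain map
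\[ \Psi_t\colon C(S_t)\to C(S_t)\quad\text{that vanishes in degree } m+1. \]

By Corollary \ref{cor:homotopy} there are small homotopies
\begin{equation}\label{eq:small}
\eta_t\theta_t\simeq\id,\qquad \Psi_t\simeq\id,\qquad \theta_t\Psi_t\eta_t\simeq\id,\qquad \theta_{i+1,t}\,\alpha_{i,t}\simeq\alpha_{i,t+1}\,\theta_{i,t}.
\end{equation}
Applying the last of these for $i=2\ell-1,\dots,0$ gives
\begin{equation}\label{eq:commute}
\theta_t\Phi_t\simeq\Phi_{t+1}\theta_t .
\end{equation}
This homotopy is a sum of composites of $g$ with $2\ell$ small maps.

Let $\kappa\geq\max\{1,\rho_{m+1}\}$, depending only on $\Gamma$, bound the propagation of all the small maps and homotopies just chosen. Put $c=7\kappa\ell$. Any sum of composites of $g$ with at most $2\ell+4$ of these small maps has $g$-propagation at most $c$.

\subsection{Local Lefschetz numbers}
Let $U$ be the set of vertices that can be reached from $x$ by a path all of whose vertices $v$ satisfy $d(v,gv)\leq2c$. Then $x\in U$, and we must show that $y\in U$.

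Fix an orientation and a vertex $v_\sigma$ of each simplex $\sigma$, and let $\langle z,\sigma\rangle$ be the coefficient of $\sigma$ in a chain $z$. For an endomorphism $T$ of $C_j(S)$, and a chain map $\phi$ from $C(S)$ to itself, define
\[ \tr_U(T)=\sum_{\sigma\,:\,v_\sigma\in U}\langle T\sigma,\sigma\rangle,\qquad L_U(\phi)=\sum_{j=0}^m(-1)^j\,\tr_U(\phi_j). \]

\begin{lemma}\label{lem:cyclic}
Let $P\colon C_j(S)\to C_{j'}(S')$ have propagation at most $c$, and let $Q\colon C_{j'}(S')\to C_j(S)$ have $g$-propagation at most $c$. Then $\tr_U(QP)=\tr_U(PQ)$.
\end{lemma}
\begin{proof}
Both sides are sums of the products $\langle P\sigma,\sigma'\rangle\langle Q\sigma',\sigma\rangle$. The left side is taken over the pairs with $v_\sigma\in U$, and the right side over those with $v_{\sigma'}\in U$. If such a product is non-zero, then $d(v_\sigma,v_{\sigma'})\leq c$ and $d(v_\sigma,gv_{\sigma'})\leq c$. Every vertex $w$ on a geodesic from $v_\sigma$ to $v_{\sigma'}$ then satisfies
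\[ d(w,gw)\leq d(w,v_\sigma)+d(v_\sigma,gv_{\sigma'})+d(v_{\sigma'},w)\leq2c. \]
So $v_\sigma\in U$ if and only if $v_{\sigma'}\in U$.
\end{proof}

\begin{lemma}\label{lem:invariance}
Let $\phi,\phi',\Psi$ be chain maps from $C(S)$ to itself, with $\Psi$ vanishing in degree $m+1$. Suppose that $\phi\simeq\phi'$ by a homotopy $H$ such that $H\Psi$ has $g$-propagation at most $c$. Then $L_U(\phi\Psi)=L_U(\phi'\Psi)$.
\end{lemma}
\begin{proof}
Put $T_j=H_j\Psi_j$ for $0\leq j\leq m$, and $T_{-1}=0$. In degree $j\leq m$ we have $(\phi-\phi')\Psi=\partial T_j+T_{j-1}\partial$. Lemma \ref{lem:cyclic}, with $P=\partial$ and $Q=T_j$, gives $\tr_U(\partial T_j)=\tr_U(T_j\partial)$. The alternating sum therefore telescopes to $(-1)^m\tr_U(T_m\partial)$. This is zero, because $T_m\partial=H_m\partial\Psi_{m+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $\lambda_t=L_U(\Phi_t\Psi_t)$. Then
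\begin{align*}
\lambda_t&=L_U(\eta_t\theta_t\Phi_t\,\Psi_t) &&\text{since }\eta_t\theta_t\simeq\id,\\
&=L_U(\eta_t\Phi_{t+1}\theta_t\,\Psi_t) &&\text{by }\eqref{eq:commute},\\
&=L_U(\eta_t\Phi_{t+1}\Psi_{t+1}\theta_t\,\Psi_t) &&\text{since }\Psi_{t+1}\simeq\id,\\
&=L_U(\theta_t\Psi_t\eta_t\Phi_{t+1}\,\Psi_{t+1}) &&\text{by Lemma \ref{lem:cyclic}, with }P=\theta_t\Psi_t,\\
&=\lambda_{t+1} &&\text{since }\theta_t\Psi_t\eta_t\simeq\id.
\end{align*}
All steps but the fourth use Lemma \ref{lem:invariance}, with the homotopies \eqref{eq:small} and \eqref{eq:commute}. In each step the map whose $g$-propagation must be bounded is a sum of composites of $g$ with at most $2\ell+4$ small maps, so the hypotheses of the lemmas hold.

When $S_t$ is a single vertex, $C(S_t)$ is one-dimensional and concentrated in degree zero. Then $\Phi_t\Psi_t$ is the identity, since it preserves the augmentation. So $\lambda_t$ is $1$ if this vertex lies in $U$, and $0$ otherwise. Now $S_0=\{x\}$ and $S_{d(x,y)}=\{y\}$. Hence $\lambda_{d(x,y)}=\lambda_0=1$ and $y\in U$. The theorem holds with $K=14\kappa$.
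\end{proof}

\begin{rmk}
The dimension hypothesis is used only to construct $\Psi_t$. Acyclicity alone cannot support an argument of this kind, as the antipodal map of the contractible sphere $S^\infty$ shows. Since the constants $\rho_j$ grow with $j$, we also cannot let $m$ depend on the slice.
\end{rmk}

\section{Conjugacy in FFTP groups}\label{sec:conj}
\subsection{Conjugators and centralizers}
\begin{prop}\label{prop:width}
Let $G$ act geometrically on a graph with stable intervals, and suppose that $\cd_\Q G$ or $\asdim\,G$ is finite. For each generating set $X$ there is an integer $K'$ such that, for all $g,w\in G$, some word for $w$ has all its prefixes $u$ satisfying
\[ |u^{-1}gu|\leq K'\max\{|g|,|w^{-1}gw|\}. \]
\end{prop}
\begin{proof}
We may assume that $g\neq1$. Put $\ell=\max\{|g|,|w^{-1}gw|\}\geq1$ and fix a vertex $o$. Implied constants below depend only on the action, $o$ and $X$. The orbit map is a quasi-isometry, and $d(uo,guo)=d(o,u^{-1}guo)$ for all $u\in G$. So $g$ moves $o$ and $wo$ by $O(\ell)$.

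By Lemma \ref{lem:fd} and Theorem \ref{thm:fixed}, there is a path from $o$ to $wo$ whose vertices $g$ moves by $O(\ell)$. Approximate its vertices by points $w_io$ of the orbit, beginning with $w_0=1$ and ending with $w$. The elements $w_i^{-1}w_{i+1}$ have length $O(1)$. Concatenating geodesic words for them gives a word for $w$. For each prefix $u$, the vertex $uo$ is within $O(1)$ of the path, so $|u^{-1}gu|=O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:fftp}, $G$ acts geometrically on a Cayley graph with stable intervals. We show that (i)--(iii) hold for every group as in Proposition \ref{prop:width}.

Let $\Lambda_R$ be the finite labelled graph whose vertices are the elements of length at most $R$. It has an edge labelled $a\in X$ from $h$ to $a^{-1}ha$ whenever both are vertices. By Lemma \ref{lem:wp} it can be constructed effectively from $R$. The label of any path from $g$ to $h$ conjugates $g$ to $h$. Conversely, let $\ell=\max\{|g|,|h|\}$. By Proposition \ref{prop:width}, every $w$ with $w^{-1}gw=h$ is represented by the label of a path from $g$ to $h$ in $\Lambda_{K'\ell}$.

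Thus $g$ and $h$ are conjugate if and only if they lie in the same component of $\Lambda_{K'\ell}$, which proves (i). This graph has at most $(|X|+1)^{K'\ell}$ vertices, which proves (ii). Finally, taking $h=g$ shows that reading labels maps the fundamental group of $\Lambda_{K'|g|}$, based at $g$, onto the centralizer of $g$. A spanning tree of the component of $g$ gives finitely many generators, which proves (iii).
\end{proof}

\subsection{Linear groups}\label{sec:linear}
Kropholler's class $\HF$ is the smallest class of groups that contains the finite groups, and contains $G$ whenever $G$ acts on a finite-dimensional contractible complex with all cell stabilizers in the class. It contains all countable linear groups \cite{Kropholler}. We use the following result.

\begin{thm}[\cite{Kropholler,KM}]\label{thm:KM}
A group of type $FP_\infty$ in $\HF$ acts with finite stabilizers on a finite-dimensional contractible complex. In particular, its rational cohomological dimension is finite.
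\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
By Theorems \ref{main} and \ref{thm:KM}, it suffices to show that an FFTP group $G$ is of type $FP_\infty$. Let $\Gamma$ be a Cayley graph with the FFTP, and use integer coefficients. By Brown's criterion \cite{Brown}, applied to the Rips complexes of $\Gamma$, we need the following: for all $k$ and $r$ there is an $r'$ such that every cycle $z\in C_k(V;r)$ bounds in $C_{k+1}(V;r')$.

Choose a ball $A$ containing the support of $z$, and apply Lemma \ref{lem:project} with $Y=A$ and $b=0$. Then $z-\alpha(z)$ bounds in $C_{k+1}(A;r+2c)$, where $c$ does not depend on $A$ or $z$. By Theorem \ref{thm:acyclic}, $\alpha(z)$ bounds in $C_{k+1}(A)$. So we may take $r'=\max\{r+2c,\rho_{k+1}\}$.
\end{proof}

\begin{appendices}
\section{Cones and the word problem}\label{app}
The first argument is Lang's \cite{Lang}. For the FFTP, finiteness of cone types goes back to \cite{NS}.

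\begin{proof}[Proof of Lemma \ref{lem:cones}]
There are at most $N=(2\beta+1)^{\nu(\beta)}$ functions on $B(v,\beta)$ of the form $d(x,\cdot)-d(x,v)$. Suppose that $x$ and $x'$ give the same function. We show by induction on $d(v,z)$ that each $z\in\Cone(x,v)$ lies in $\Cone(x',v)$. By symmetry the two cones are then equal.

The case $z=v$ is clear. Otherwise let $z'$ be a neighbour of $z$ closer to $v$. Then $z'\in\Cone(x,v)$, so $v\in I(x',z')$ by induction. Choose $u\in I(x',z)$ with $d(u,v)\leq\beta$. Then
\begin{align*}
d(x',z)=d(x',u)+d(u,z)&=d(x',v)-d(x,v)+d(x,u)+d(u,z)\\
&\geq d(x',v)-d(x,v)+d(x,z)=d(x',v)+d(v,z).\qedhere
\end{align*}
\end{proof}

The second argument shows that $\Gamma$ is a shortcut graph, and then follows Hoda \cite{Hoda}.

\begin{proof}[Proof of Lemma \ref{lem:wp}]
Let $(v_i)_{i\in\Z/n\Z}$ be an isometrically embedded cycle, and put $h=\lfloor n/2\rfloor$. For $0\leq i,j\leq h$, we have $v_j\in\Cone(v_{-i},v_0)$ if and only if $i+j\leq h$. This gives $h+1$ distinct cones at $v_0$, so $n<2N$.

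Hence every closed path of length $n\geq2N$ has a shortcut that splits it into two shorter closed paths. By induction it can be filled by at most $2^n$ closed paths of length less than $2N$. Isoperimetric inequalities of this kind are invariant under quasi-isometry \cite[III.H.2.2]{BH}. So the group is finitely presented with at most exponential Dehn function, and its word problem is solvable.
\end{proof}
\end{appendices}

\end{document}
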